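\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title[A pigeonhole proof in weighted restriction]{A pigeonhole proof of the distinction between the paraboloid and the sphere in weighted restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iosevich and Zhang showed that on certain truncated lattices the sphere satisfies a better $L^2$ extension estimate than the paraboloid. We give a short elementary proof of their theorem. It uses Bessel's inequality, the pigeonhole principle and the divisor bound. It also enlarges the range of the lattice parameter to $\beta\leq\frac19$ in every dimension $d\geq 2$, from $\beta\leq\frac1{28}$ in the plane and $\beta\leq c/d^2$ in $\R^d$.
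\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about \emph{weighted restriction estimates} of the form
\[
\|E_S f\|_{l^2(X)}\leq C(X)\|f\|_{L^2(\dd\sigma)},\qquad
E_Sf(x)=\int_S f(\omega)e^{2\pi\bi x\cdot\omega}\,\dd\sigma(\omega).
\]
Here $X$ is a finite subset of $\R^d$, and $\dd\sigma$ is the surface measure of a compact hypersurface $S$. The usual methods for bounding $C(X)$ rely on curvature, so they treat the sphere and the paraboloid alike. Iosevich and Zhang \cite{IZ} discovered sets $X$ for which the best constants for these two surfaces differ by a power of the diameter of $X$. Our purpose is to prove their theorem more simply.

\subsection{Main results}
We begin in the plane, where we write $\dd s$ for arc length. For $R>1$ and $\beta\geq0$, let
\[
X=(R^{\beta}\Z\times R^{2\beta}\Z)\cap[-R,R]^2 .
\]
The number $R^\beta$ need not be an integer. For the truncated parabola $P^1=\{(t,t^2):|t|\leq1\}$, the following lower bound is known. It comes from an example of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}; see \cite[Theorem 1.1]{IZ}.

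\begin{theorem}\label{parabola}
If $0\leq\beta\leq\frac12$, then $\|E_{P^1}\|_{L^2(\dd s)\to l^2(X)}\gtrsim R^{\frac12-\beta}$.
\end{theorem}

Indeed, let $f$ be the indicator function of the part of $P^1$ where $t$ is within $(100R)^{-1}$ of $R^{-\beta}\Z$. For such $t$ and all $x\in X$, the phase $x_1t+x_2t^2$ is within $\frac1{25}$ of an integer. Hence $|E_{P^1}f|\gtrsim\|f\|_2^2\sim R^{\beta-1}$ at each of the $\sim R^{2-3\beta}$ points of $X$.

The main theorem says that the circle does better.

\begin{theorem}\label{circle}
If $0\leq\beta\leq\frac19$, then for all $\e>0$ and $f\in L^2(S^1,\dd s)$,
\begin{equation}\label{main}
\|E_{S^1}f\|_{l^2(X)}\lesssim_\e R^{\frac12-\frac32\beta+\e}\|f\|_{L^2(\dd s)}.
\end{equation}
\end{theorem}

For $\beta\leq\frac1{28}$ this is \cite[Theorem 1.2]{IZ}. We prove Theorem \ref{circle} in \S\ref{plane}, together with its variant for square lattices (Theorem \ref{square}). The version in $\R^d$ (Theorem \ref{sphere}) is proved in \S\ref{higher}.

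\subsection{Summary of our approach}
We keep the plan of \cite{IZ}: reduce \eqref{main} to counting lattice points in a thin annulus, show that these points lie exactly on a rational ellipse, and count the lattice points on that ellipse.

The main simplification is in the second step. In \cite{IZ} the ellipse is built from the lattice points. This takes estimates for $6\times6$ determinants, a perturbation analysis of a null space by Cramer's rule, and a rational approximation inside that null space to obtain a nondegenerate quadratic part of controlled height. We build the ellipse from the equation of the circle instead. By the pigeonhole principle, some moderate multiple of that equation has nearly integer coefficients, and we round them. At each lattice point of the annulus the rounded polynomial is an integer of absolute value less than $1$, so it vanishes. Its height and its nondegeneracy can be read off at once.

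The other two steps are also elementary. For the first we periodize a compactly supported function, which avoids the $TT^*$ argument and all Schwartz tails. For the third, where \cite{IZ} invokes a theorem of Heath-Brown \cite[Theorem 3]{HB}, a short congruence argument suffices.

\subsection{Earlier work}
The sets $X$, the reduction to lattice counting and the passage to an exact ellipse are due to Iosevich and Zhang, whose proof is the only earlier one we know. Our tools are classical. The pigeonhole argument is Dirichlet's proof of his theorem on simultaneous approximation. Frank and Tardos \cite{FT} used simultaneous approximation in a similar way in combinatorial optimization, to replace a real linear form by an integral one with the same signs on short integer vectors. Thickening a surface to scale $R^{-1}$ and periodizing are standard in Fourier analysis. Lemma \ref{exact} below is a weak form of well-known results on binary quadratic forms, and sorting representations by the associated modular square root goes back to Gauss. Our contribution is to replace the linear algebra of \cite{IZ} by Dirichlet's argument, and to assemble a self-contained proof with a larger range of $\beta$.

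\section*{Notations}

We write $A\lesssim B$, $B\gtrsim A$ or $A=O(B)$ if $A\leq CB$ for an absolute constant $C$. Subscripts list any parameters on which $C$ may depend, and $A\sim B$ means $A\lesssim B\lesssim A$. We set $\check g(x)=\int g(\xi)e^{2\pi\bi x\cdot\xi}\,\dd\xi$. The number of positive divisors of $N$ is $\tau(N)$. The \emph{divisor bound} states that $\tau(N)\lesssim_\e N^\e$ for every $\e>0$; see \cite[Theorem 315]{HW}.

\section{Proof of Theorem \ref{circle}}\label{plane}

Put $a=R^\beta$ and $b=R^{2\beta}$. All we will use about these numbers is that
\begin{equation}\label{hyp}
a,b\geq1\qquad\text{and}\qquad(ab)^3\leq R .
\end{equation}
Let $L=a\Z\times b\Z$ and $L^*=a^{-1}\Z\times b^{-1}\Z$. Set $\delta=10^{-9}R^{-1}$ and
\[
A_t=\{\eta\in\R^2:\ t-\delta\leq|\eta|^2\leq t+\delta\}.
\]
The theorem follows from the case $t=1$ of the next lemma. Other values of $t$ are used in \S\ref{higher}.

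\begin{lemma}\label{count}
Assume \eqref{hyp} and let $t\leq1$. Then each translate of $L^*$ has $O_\e(R^\e)$ points in $A_t$. The implied constant depends only on $\e$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{circle} assuming Lemma \ref{count}]
Let $\phi$ be the indicator function of the disk $\{|\xi|\leq\delta/4\}$ divided by its area, and let $g=\phi*(f\,\dd s)$. Then $g$ is supported in $A_1$ and $\check g=\check\phi\cdot E_{S^1}f$. On $[-R,R]^2$ we have $\operatorname{Re}\check\phi\geq\frac12$, so $|E_{S^1}f|\leq2|\check g|$ on $X$.

A disk of radius $\delta/4$ meets $S^1$ in length $O(\delta)$, so $\phi*\dd s\lesssim R$. By Cauchy--Schwarz, $|g|^2\leq(\phi*\dd s)\,(\phi*(|f|^2\dd s))$. Integrating gives
\begin{equation}\label{thick}
\|g\|_{L^2(\R^2)}^2\lesssim R\,\|f\|_{L^2(\dd s)}^2 .
\end{equation}

Let $T=[0,a^{-1})\times[0,b^{-1})$. For $x\in L$ the function $\xi\mapsto e^{2\pi\bi x\cdot\xi}$ is $L^*$-periodic, and so
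\[
\check g(x)=\int_T\Big(\sum_{\lambda\in L^*}g(\xi+\lambda)\Big)e^{2\pi\bi x\cdot\xi}\,\dd\xi .
\]
By Lemma \ref{count}, the sum has $O_\e(R^\e)$ nonzero terms for each $\xi$. Bessel's inequality on $T$, followed by Cauchy--Schwarz, gives
\begin{equation}\label{bessel}
\sum_{x\in L}|\check g(x)|^2
\leq\frac1{ab}\int_T\Big|\sum_{\lambda\in L^*}g(\xi+\lambda)\Big|^2\dd\xi
\lesssim_\e\frac{R^\e}{ab}\,\|g\|_{L^2(\R^2)}^2 .
\end{equation}
Combining these estimates, we get
\begin{equation}\label{general}
\|E_{S^1}f\|_{l^2(L\cap[-R,R]^2)}^2\lesssim_\e\frac{R^{1+\e}}{ab}\,\|f\|_{L^2(\dd s)}^2 .
\end{equation}
Since $ab=R^{3\beta}$, this proves \eqref{main}.
\end{proof}

We will deduce Lemma \ref{count} from a classical fact, proved afterwards.

\begin{lemma}\label{exact}
For positive integers $D$ and $N$, the equation $u^2+Dv^2=N$ has at most $6\tau(N)^2$ solutions $(u,v)\in\Z^2$.
\end{lemma}

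\begin{proof}[Proof of Lemma \ref{count}]
We may assume that the translate has a point $\xi$ in $A_t$. Its points in $A_t$ then have the form $\xi+(m/a,n/b)$, with $(m,n)$ in some set $\mathcal S\subset\Z^2$. Consider the polynomial
\[
F(m,n)=\big|\xi+(m/a,n/b)\big|^2-|\xi|^2=\theta_1m^2+\theta_2n^2+\theta_3m+\theta_4n,
\]
where $\theta=(a^{-2},\,b^{-2},\,2\xi_1/a,\,2\xi_2/b)$. Every point of $A_t$ has length at most $\frac32$. Hence $|\theta_j|\leq3$ for all $j$, and
\begin{equation}\label{small}
|m|\leq3a,\qquad|n|\leq3b,\qquad|F(m,n)|\leq2\delta\qquad\text{on }\mathcal S .
\end{equation}

Let $Q_1,Q_2,Q_3,Q_4$ be the numbers $100a^2,100b^2,100a,100b$ rounded up to integers. By \eqref{hyp}, their product $Q$ is at most $101^4(ab)^3\leq2\cdot10^8R$. Cut $[0,1)^4$ into $Q$ half-open boxes with sides $1/Q_1,\dots,1/Q_4$. Two of the $Q+1$ points $0,\theta,2\theta,\dots,Q\theta$, reduced modulo $\Z^4$, fall in the same box. Subtracting them gives integers $q,p_1,\dots,p_4$ with
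\begin{equation}\label{dirichlet}
1\leq q\leq2\cdot10^8R,\qquad|p_j-q\theta_j|<1/Q_j\quad(1\leq j\leq4).
\end{equation}
For $(m,n)\in\mathcal S$, it follows from \eqref{small} and \eqref{dirichlet} that
\[
|p_1m^2+p_2n^2+p_3m+p_4n|\leq2\delta q+\frac{9+9+3+3}{100}\leq0.64 .
\]
The left side is an integer, so
\begin{equation}\label{ellipse}
p_1m^2+p_2n^2+p_3m+p_4n=0\qquad\text{on }\mathcal S .
\end{equation}

By \eqref{dirichlet} we have $p_1>(q-\frac1{100})a^{-2}>0$, and likewise $p_2>0$. Also $|p_j|\leq3q+1\lesssim R$ for all $j$. Multiplying \eqref{ellipse} by $4p_1p_2^2$ and completing squares, we obtain
\[
\big(p_2(2p_1m+p_3)\big)^2+p_1p_2\,(2p_2n+p_4)^2=p_2^2p_3^2+p_1p_2p_4^2 .
\]
This has the form $u^2+Dv^2=N$ with $D=p_1p_2\geq1$ and $0\leq N\lesssim R^4$, and $(u,v)$ determines $(m,n)$. If $N=0$, then $|\mathcal S|\leq1$. Otherwise Lemma \ref{exact} and the divisor bound give $|\mathcal S|\leq6\tau(N)^2\lesssim_\e R^\e$.
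\end{proof}

\begin{proof}[Proof of Lemma \ref{exact}]
If a solution has $\gcd(u,v)=h$, then $h^2\mid N$, and $(u/h,v/h)$ is a coprime solution for $N/h^2$. There are at most $\tau(N)$ choices of $h$, and $\tau(N/h^2)\leq\tau(N)$. It is therefore enough to show that each $N$ has at most $6\tau(N)$ coprime solutions.

For a coprime solution we have $\gcd(v,N)=1$, so we can choose an integer $z$ with $u\equiv zv\pmod N$. Then $z^2\equiv-D\pmod N$. Fix one such root $z_0$, and sort the coprime solutions into at most $\tau(N)$ classes by the value of $k=\gcd(z-z_0,N)$. Since $N$ divides $(z-z_0)(z+z_0)$, we have
\[
k\mid z-z_0\qquad\text{and}\qquad(N/k)\mid z+z_0 .
\]
So if $(u,v)$ and $(u',v')$ are in the same class, their roots $z,z'$ satisfy
\[
2(zz'+D)\equiv(z-z_0)(z'+z_0)+(z'-z_0)(z+z_0)\equiv0\pmod N .
\]
Multiplying by $vv'$ shows that $N$ divides $2(uu'+Dvv')$. The vectors $(u,v\sqrt D)$ and $(u',v'\sqrt D)$ both have length $\sqrt N$, so the cosine of the angle between them lies in $\frac12\Z$. If they are distinct, this angle is at least $\pi/3$. Hence each class has at most six members.
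\end{proof}

This completes the proof of Theorem \ref{circle}. Since \eqref{general} holds whenever \eqref{hyp} does, we may also take $a=b=R^\beta$. This gives \cite[Theorem 2.7]{IZ} with an explicit range of $\beta$.

\begin{theorem}\label{square}
Let $\tilde X=(R^\beta\Z)^2\cap[-R,R]^2$. If $0\leq\beta\leq\frac16$, then
\[
\|E_{S^1}\|_{L^2(\dd s)\to l^2(\tilde X)}\lesssim_\e R^{\frac12-\beta+\e}.
\]
\end{theorem}

\section{Higher dimensional results}\label{higher}

For $d\geq2$, let $L_d=(R^\beta\Z)^{d-1}\times R^{2\beta}\Z$ and $X_d=L_d\cap[-R,R]^d$. For the truncated paraboloid, the lower bound of Theorem \ref{parabola} remains true on $X_d$ when $0<\beta<\frac12$ \cite[Theorem 3.1]{IZ}. The following bound for the sphere appears in \cite[Theorem 3.3]{IZ} for $\beta\leq c/d^2$. As in that paper, we freeze $d-2$ coordinates. We do so before making any approximation, and this is why our range does not shrink with $d$.

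\begin{theorem}\label{sphere}
If $d\geq2$ and $0\leq\beta\leq\frac19$, then
\[
\|E_{S^{d-1}}\|_{L^2(\dd\sigma)\to l^2(X_d)}\lesssim_{d,\e}R^{\frac12-\frac32\beta+\e}.
\]
\end{theorem}

\begin{proof}
Keep $a=R^\beta$, $b=R^{2\beta}$ and $\delta=10^{-9}R^{-1}$. Let $A\subset\R^d$ be the shell $1-\delta\leq|\eta|^2\leq1+\delta$, and consider the points $\eta\in A$ of a translate of $L_d^*=(a^{-1}\Z)^{d-1}\times b^{-1}\Z$. Each of $\eta_1,\dots,\eta_{d-2}$ takes at most $5a$ values. Once these are fixed, $(\eta_{d-1},\eta_d)$ lies in a translate of $L^*$ and in $A_t$, where $t=1-\eta_1^2-\dots-\eta_{d-2}^2\leq1$. By Lemma \ref{count}, there are $O_{d,\e}(a^{d-2}R^\e)$ points in all.

Let $\phi$ be the indicator function of the ball $\{|\xi|\leq\delta/(2d)\}$ divided by its volume, and let $g=\phi*(f\,\dd\sigma)$. As in \S\ref{plane}, $g$ is supported in $A$ and $|E_{S^{d-1}}f|\leq2|\check g|$ on $X_d$. Since $\phi*\dd\sigma\lesssim_d\delta^{-d}\delta^{d-1}\lesssim R$, the proof of \eqref{thick} gives $\|g\|_2^2\lesssim_dR\|f\|_2^2$. A fundamental box of $L_d^*$ has volume $(a^{d-1}b)^{-1}$, so the two steps in \eqref{bessel} now yield
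\[
\sum_{x\in L_d}|\check g(x)|^2\lesssim_{d,\e}\frac{a^{d-2}R^\e}{a^{d-1}b}\,\|g\|_2^2
\lesssim_dR^{1-3\beta+\e}\|f\|_{L^2(\dd\sigma)}^2 .\qedhere
\]
\end{proof}

\section{Further directions}

Some restriction on $\beta$ in Theorem \ref{circle} is necessary, as the Knapp example shows. Let $f$ be the indicator function of the arc of length $R^{-1/2}/100$ centered at $(1,0)$. Then $|E_{S^1}f|\gtrsim R^{-1/2}$ at the $\gtrsim R^{1-\beta}$ points of $X$ on the horizontal axis. Hence
\[
\|E_{S^1}\|_{L^2(\dd s)\to l^2(X)}\gtrsim R^{\frac14-\frac\beta2},
\]
and \eqref{main} fails for $\beta>\frac14$. Our argument does not settle the intermediate range.

\begin{ques}
Does \eqref{main} hold for $\frac19<\beta\leq\frac14$?
\end{ques}

\end{document}
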